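\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\PX}{\mathcal P_X}
\newcommand{\SX}{\mathcal S_X}
\newcommand{\LX}{\mathcal L_X}
\newcommand{\RX}{\mathcal R_X}
\newcommand{\EX}{\mathcal E_X}
\newcommand{\FX}{\mathcal F_X}
\newcommand{\TX}{\mathcal T_X}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\an}{\aleph_0}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cf}{\operatorname{cf}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
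\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\title{Maximal subsemigroups of infinite partition monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PX$ be the partition monoid on an infinite set $X$, and $\SX$ its group of units. East classified the pairs of partitions that generate $\PX$ together with $\SX$. We do the same for arbitrary sets of partitions, by determining the maximal subsemigroups of $\PX$ that contain $\SX$. Five of these are defined by counting blocks. The others are idealisers of one-sided ideals, which we describe by cardinal and arithmetic conditions on block sizes. If $|X|=\aleph_\xi$, then the number of these maximal subsemigroups is exactly $2^{2^{\an}}+|\xi|$ when $|X|$ has countable cofinality, and $2^{\an}+|\xi|$ otherwise. We also list the maximal subsemigroups that contain all the idempotents, and show that every countable subset of $\PX$ lies in a $2$-generated subsemigroup.
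\end{abstract}

\section{Introduction}

Partition algebras arose in statistical mechanics \cite{Mar}, and their multiplication is governed by that of the \emph{partition monoids}. The partition monoid $\PX$ makes sense for any set $X$. It contains copies of the symmetric group $\SX$, the full transformation semigroup $\TX$ and the symmetric inverse monoid. For infinite $X$, its Green's relations, its idempotent generated subsemigroup and its congruences are described in \cite{FL}, \cite{EF} and \cite{ER}, respectively.

Generation in infinite $\PX$ was studied by East \cite{E}. He proved that two partitions, and no fewer, must be added to $\SX$ in order to generate $\PX$, and he classified the pairs that suffice. He obtained similar results for the set $\EX$ of idempotents in place of $\SX$, and showed that every countable subset of $\PX$ lies in a $4$-generated subsemigroup. These theorems have their origin in work on $\TX$ by Howie, Ru\v skuc and Higgins \cite{HRH} and by Sierpi\'nski \cite{Sie}.

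For $\TX$, the classification of generating pairs is a consequence of a stronger result. Gavrilov \cite{Gav} and Pinsker \cite{Pin} found all the maximal subsemigroups of $\TX$ that contain $\SX$; see also \cite{EMP}. An arbitrary set generates $\TX$ modulo $\SX$ precisely when it lies in none of them. There are five when $X$ is countable, and each further cardinal up to $|X|$ contributes two more. Hampenberg and P\'eresse \cite{HaP} have since treated infinite symmetric inverse monoids. The maximal subsemigroups of finite partition monoids are also known \cite{EKMW}, but we know of no such result for infinite $\PX$.

Our purpose is to solve this problem for every infinite set $X$. The answer is very different from that for $\TX$, because the arithmetic of the sizes of finite blocks plays a part. Section~\ref{sect:prelim} contains preliminaries. In Section~\ref{sect:SX} we classify the generating sets of $\PX$ modulo $\SX$, and the maximal subsemigroups containing $\SX$ (Theorem~\ref{main}). Apart from five explicit exceptions, and up to duality, these correspond bijectively to certain right ideals $\D(I)$, where $I$ is a monoid of right invertible partitions. In Section~\ref{sect:abs} we compute $\D(I)$ in terms of block sizes (Theorem~\ref{absorb}). Section~\ref{sect:EX} gives an explicit list of the maximal subsemigroups containing $\EX$, and so classifies all generating sets modulo $\EX$ (Theorem~\ref{idem}). In Section~\ref{sect:count} we find the exact number of maximal subsemigroups containing $\SX$ (Theorem~\ref{count}); for countable $X$ it is $2^{2^{\an}}$. We also show that irredundant generating sets modulo $\SX$ exist in every finite size $m\geq2$, so that the general problem does not reduce to the case of pairs. Finally, Section~\ref{sect:SR} shows that the Sierpi\'nski rank of $\PX$ is $2$ (Theorem~\ref{SR}), as was anticipated in \cite[Remark~39]{E}.

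Different monoids $I$ can give the same ideal $\D(I)$. For uncountable $X$ we obtain a normal form for these ideals (Proposition~\ref{normal}), but we do not give a closed description of the parameter values that occur in it. Example~\ref{cantor} shows how intricate they can be.

Throughout, $X$ is an infinite set and $\ka=|X|$. Maps act on the right, $\N=\{1,2,\ldots\}$, and the Axiom of Choice is assumed; see \cite{Jech} for cardinal arithmetic. Results of \cite{E} are numbered as in the arXiv version.

\section{Preliminaries}\label{sect:prelim}

Let $X'=\{x':x\in X\}$ be a disjoint copy of $X$. The elements of $\PX$ are the set partitions of $X\cup X'$, viewed as graphs with upper row $X$ and lower row $X'$ whose components are the blocks. Identifying the lower row of $\al$ with the upper row of $\be$ gives the \emph{product graph}. Two vertices in its outer rows lie in the same block of $\al\be$ when they are connected. Interchanging the rows defines an anti-automorphism $\al\mapsto\al^*$, which we use to dualise statements.

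A block $B$ has \emph{upper part} $B\cap X$ and \emph{lower part} $\{x\in X:x'\in B\}$; only nonempty parts are counted. If both are nonempty, then $B$ is a \emph{transversal} and its parts are \emph{marked}. A part is \emph{trivial} if it is marked and has size $1$. The \emph{rank} of a partition is its number of transversals, and the partitions of rank less than $\ka$ form an ideal $\FX$. If $\de$ has rank $\ka$, then choosing a point from each marked part gives partitions $\lambda,\rho$ with $\lambda\de\rho=1$.

Let $d(\al)$ be the number of unmarked upper parts of $\al$, and let $s(\al)$ be the number of points of $X$ that remain after deleting one point from each marked upper part. Put $d^*(\al)=d(\al^*)$ and $s^*(\al)=s(\al^*)$. By \cite[Lemma~5]{E},
\begin{equation}\label{dineq}
d^*(\be)\leq d^*(\al\be)\leq d^*(\al)+d^*(\be).
\end{equation}
Let $\LX$ be the monoid of partitions whose upper parts are all trivial, and let $\RX=\LX^*$. We have $\ga\ga^*=1$ for $\ga\in\LX$, and by \cite[Lemma~3]{E},
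\begin{equation}\label{prefix}
\al\be\in\LX\ \Rightarrow\ \al\in\LX.
\end{equation}

For $\ga\in\LX$, let $A_x=A_x(\ga)$ be the lower part of the block containing $x\in X$, and let $U=U(\ga)$ be the union of the unmarked lower parts. The \emph{cells} of $\ga$ are the marked cells $A_x$, together with $U$ if it is nonempty. For $\al,\ga\in\LX$ and $\pi\in\SX$ we have
\begin{equation}\label{product}
A_x(\al\pi\ga)=\bigcup_{y\in A_x(\al)}A_{y\pi}(\ga),\qquad U(\al\pi\ga)=U(\ga)\cup\bigcup_{y\in U(\al)}A_{y\pi}(\ga).
\end{equation}
For $2\leq n\leq\ka$, fix $\zeta_n\in\LX$ whose cells are all marked and of size $n$. Also fix $\iota\in\LX$ whose lower parts are all singletons, with $d^*(\iota)=\ka$.

The upper parts of an arbitrary partition $\de$ will be called its \emph{tiles}. In the product graph of $\ga\in\LX$ and $\de$, the cells of $\ga$ and the tiles of $\de$ are subsets of the middle row.

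\begin{lemma}\label{regions}
Let $\ga\in\LX$ and $\de\in\PX$.
\begin{itemize}
\item[\rm(i)] If $\ga\de\in\LX$, then no component of the product graph contains two marked cells. All but at most $d^*(\ga)$ of the marked cells are unions of tiles, at least one of which is marked.
\item[\rm(ii)] Suppose $X$ is partitioned into regions, each of which is a union of lower parts of $\ga$, is a union of tiles of $\de$, and contains at most one marked cell. If every marked cell meets a marked tile, then $\ga\de\in\LX$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\ga\de\in\LX$ if and only if the component of each marked cell contains a marked tile and no other marked cell. This gives (ii) and the first part of (i). At most $d^*(\ga)$ components contain an unmarked lower part of $\ga$. In any other component, a marked cell makes up the whole of the middle row.
\end{proof}

The next lemma is a standard fact about disjoint refinements.

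\begin{lemma}\label{refine}
Suppose we are given at most $\ka$ subsets, each of size $\ka$, of a set $Y$ of size~$\ka$. Then $Y$ can be partitioned into $\ka$ classes, each meeting each of the subsets in $\ka$ elements.
\end{lemma}

\begin{proof}
List, in order type $\ka$, the triples consisting of one of the subsets, an index for a class, and an ordinal below $\ka$. For each triple in turn, put an unused element of the subset into the class. Distribute the remaining elements arbitrarily.
\end{proof}

Let $\Theta=\{3\}$ if $\ka=\an$, and otherwise let $\Theta$ be the set of uncountable regular cardinals $\theta\leq\ka$. A partition is \emph{thick} if, for every $\theta\in\Theta$, it has $\ka$ blocks of size at least $\theta$. With this terminology, the sufficiency of the conditions in East's three classifications of generating pairs reads as follows, up to duality.

\begin{thm}[{\cite[Theorems 19, 22 and 25]{E}}]\label{east}
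Let $\al\in\LX$ and $\be\in\RX$ satisfy $d^*(\al)=d(\be)=\ka$. If $\al$ is thick and $\be$ has $\ka$ upper parts of size at least $2$, then $\PX=\la\SX,\al,\be\ra$.\qed
\end{thm}

\section{Generating sets for $\PX$ modulo $\SX$}\label{sect:SX}

Call a monoid $I$ \emph{admissible} if $\SX\sub I\sub\LX$. We say that $I$ \emph{absorbs} $\de\in\PX$ if $\ga\de\in\LX$ for some $\ga\in I$. Put
\[
\D(I)=\{\de\in\PX: I\text{ does not absorb }\de\},\qquad \M(I)=\{\ve\in\PX:\ve\D(I)\sub\D(I)\}.
\]
By \eqref{prefix}, $\D(I)$ is a right ideal. It contains $\FX$ and is disjoint from $\LX$. Its idealiser $\M(I)$ is a monoid containing $I\cup\D(I)$. We call $I$ \emph{deficient} if $\D(I)\neq\FX$.

\begin{lemma}\label{idealiser}
Let $I$ be admissible.
\begin{itemize}
\item[\rm(i)] If $T$ is a subsemigroup of $\PX$ containing $\SX$, then $T\sub\M(T\cap\LX)$.
\item[\rm(ii)] $\D(\M(I)\cap\LX)=\D(I)$.
\item[\rm(iii)] If $I$ is deficient, then $\M(I)$ is a maximal subsemigroup of $\PX$, and it contains some $\be\in\RX$ with $d(\be)=\ka$.
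\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $\ve\in T$, $\ga\in T\cap\LX$ and $\ga\ve\de\in\LX$. Then $\ga\ve\in T\cap\LX$ by \eqref{prefix}, so $T\cap\LX$ absorbs $\de$.

(ii) The monoid $\M(I)\cap\LX$ contains $I$, and it absorbs no element of $\D(I)$ since $\M(I)\D(I)\sub\D(I)$.

(iii) Take $\de\in\D(I)$ of rank $\ka$, and write $\lambda\de\rho=1$. Then $\lambda\de\in\LX$, so $\lambda\notin\M(I)$ and $\M(I)$ is proper. Also $\de\rho\in\RX$, so $\be=\de\rho\iota^*$ belongs to $\RX\cap\D(I)$ and has $d(\be)=\ka$.

Now let $\ve\notin\M(I)$. There exist $\de\in\D(I)$ and $\ga\in I$ with $\eta=\ga\ve\de\in\LX$. For any $\al\in\PX$ we have $\al=\eta\eta^*\al=\ga\ve(\de\eta^*\al)$, and $\de\eta^*\al\in\D(I)$. Hence $\PX=\la\M(I),\ve\ra$.
\end{proof}

\begin{rem}
Part (iii) has a counterpart in ring theory, where idealisers of maximal one-sided ideals are a known source of maximal subrings; see \cite{Az}. The strategy of following the one-sided units of a subsemigroup is also used in \cite{E,EMP,HaP}.
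\end{rem}

\begin{lemma}\label{large}
Let $\al\in\LX$, with $d^*(\al)=\ka$ or $\al=\zeta_\ka$. Suppose the blocks of $\de$ are partitioned into classes $\mathcal C_x$ $(x\in X)$, each containing $\ka$ transversals, and choose a transversal $B_x\in\mathcal C_x$. Then there is $\pi\in\SX$ such that $\al\pi\de\in\LX$, the lower part of $B_x$ lies in the block of $\al\pi\de$ containing $x$, and lower parts from different classes lie in different blocks. In particular, no deficient monoid contains $\al$.
\end{lemma}

\begin{proof}
Divide the lower parts of $\al$ into classes indexed by $X$, so that the class indexed by $x$ contains $A_x$ and has union of size $\ka$. Let $\pi$ map this union onto the union of the upper parts in $\mathcal C_x$, in such a way that $A_x\pi$ meets $B_x$. Now apply Lemma~\ref{regions}(ii).
\end{proof}

The exceptional maximal subsemigroups are the following sets and their duals:
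\begin{align*}
\M_1&=\FX\cup\{\al: d^*(\al)<\ka\},\\
\M_2&=\FX\cup\{\al: \al\text{ has fewer than $\ka$ lower parts of size at least $2$}\},\\
\M_3&=\FX\cup\{\al: \al\text{ is not thick}\}=\M_3^*.
\end{align*}

\begin{lemma}\label{five}
The sets $\M_1,\M_1^*,\M_2,\M_2^*,\M_3$ are proper subsemigroups containing $\SX$, and none of them contains another.
\end{lemma}

\begin{proof}
Since $\FX$ is an ideal, we may ignore it when checking closure. For $\M_1$, use \eqref{dineq}. For $\M_2$, a component of the product graph of $\al$ and $\be$ that contains two vertices of the bottom row must contain a lower part of $\al$ or $\be$ of size at least $2$.

For $\M_3$, let $\theta\in\Theta$ and consider a component in which all blocks of $\al$ and $\be$ have size less than $\theta$. If $\theta$ is uncountable and regular, then the component has size less than $\theta$. If $\theta=3$, then it is a path or a cycle, and its vertices in the outer rows are endpoints. Either way, it yields no block of $\al\be$ of size at least $\theta$. As $\Theta$ is a chain, closure follows.

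Of the five sets, $\iota$ lies in all but $\M_1$, and $\zeta_\ka$ lies in all but $\M_2$ and $\M_3$. An element of $\LX$ whose marked cells are trivial, and which has $\ka$ unmarked lower parts, all of size $2$, lies in $\M_3\sm\M_2$. These three elements and their duals rule out all containments.
\end{proof}

\begin{thm}\label{main}
Let $X$ be any infinite set, and let $V\sub\PX$. Then $\PX=\la\SX\cup V\ra$ if and only if $V$ is contained in none of
\[
\M_1,\quad\M_1^*,\quad\M_2,\quad\M_2^*,\quad\M_3,\quad\M(I),\quad\M(I)^*\qquad(I\text{ deficient}).
\]
These are precisely the maximal subsemigroups of $\PX$ that contain $\SX$. We have $\M(I)=\M(J)$ if and only if $\D(I)=\D(J)$, and dually; there are no other coincidences in the list.
\end{thm}

\begin{proof}
Each listed set is a proper subsemigroup containing $\SX$. Suppose $T=\la\SX\cup V\ra$ is contained in none of them, and put $I=T\cap\LX$. By Lemma~\ref{idealiser}(i), $I$ absorbs every partition of rank $\ka$. Applying this to an element of $T\sm\M_1$, and using \eqref{dineq}, we find $\al\in I$ with $d^*(\al)=\ka$. Note that multiplying an element of $\LX$ on the right by $\al$ makes its value of $d^*$ equal to $\ka$, and replaces its lower parts by distinct parts that are at least as large.

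Take $\de\in T\sm\M_2$. By Lemma~\ref{refine}, we can choose the classes in Lemma~\ref{large} so that each contains a block with lower part of size at least $2$. Then $\al_1=\al\pi\de\al\in I$ has $d^*(\al_1)=\ka$, and has $\ka$ lower parts of size at least $2$. Dually, there is $\be_1\in T\cap\RX$ with $d(\be_1)=\ka$ that has $\ka$ upper parts of size at least $2$.

Next take $\de\in T\sm\M_3$. Since $\Theta$ is a chain, we may assume, after replacing $T$ by $T^*$ if necessary, that for every $\theta\in\Theta$ there are $\ka$ blocks of $\de$ of size at least $\theta$ whose lower part is at least as large as their upper part. Choose the classes in Lemma~\ref{large} so that each contains such a block for every $\theta$. When $\ka=\an$, take this block as $B_x$ if it is a transversal. Each class then gives rise to a block of $\al\pi\de$ of size at least $\theta$. So $\al_2=\al\pi\de\al\in I$ is thick, and $d^*(\al_2)=\ka$. Theorem~\ref{east}, applied to $\al_2$ and $\be_1$, gives $T=\PX$. This proves the first assertion.

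It remains to compare the listed sets. Let $I$ be deficient. Each of the five exceptional semigroups contains $\iota$ or $\zeta_\ka$. Each $\M(J)^*$ with $J$ deficient contains an element of $\LX$ with $d^*=\ka$, by Lemma~\ref{idealiser}(iii). So none of these is contained in $\M(I)$, by Lemmas~\ref{idealiser}(ii) and~\ref{large}. Moreover, $\M(I)$ is maximal, and it determines $\D(I)$ by Lemma~\ref{idealiser}(ii). Together with the dual statements and Lemma~\ref{five}, this shows that the list is an antichain with only the stated repetitions. Every proper subsemigroup containing $\SX$ lies in a member of the list, so its members are exactly the maximal ones.
\end{proof}

\section{Absorption}\label{sect:abs}

We now compute $\D(I)$. In view of Lemma~\ref{large}, we fix for this section an admissible monoid $I$ such that $d^*(\ga)<\ka$ for all $\ga\in I$.

The \emph{profile} of a family $\G$ of disjoint sets, of total size at most $\ka$, is the non-increasing function
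\[
c_\G(\si)=\sum_{G\in\G,\ |G|\geq\si}|G|\qquad(1\leq\si\leq\ka).
\]
Profiles are compared pointwise. Write $c_\ga$ for the profile of the nontrivial cells of $\ga\in\LX$, and $t_\de$ for the profile of the nontrivial tiles of $\de\in\PX$.

The \emph{room} in a marked cell $A$ is $|A|-1$, and the room in $U$ is $|U|$. A family \emph{packs into}~$\ga$ if its members can be assigned to cells of $\ga$ so that the total size assigned to each cell is at most its room. It \emph{packs into} $I$ if it packs into some element of $I$. Only sizes matter here, so we use the same language for families of cardinals, ignoring zeros.

\begin{lemma}\label{pack}
\begin{itemize}
\item[\rm(i)] If two families pack into $I$, then so does their disjoint union.
\item[\rm(ii)] A family $\G$ packs into $I$ if and only if $c_\G\leq c_\ga$ for some $\ga\in I$.
\item[\rm(iii)] If $I\neq\SX$, then any one finite set packs into $I$.
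\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{product}, each cell of $\al$ or of $\ga$ contributes to exactly one cell of $\al\ga$, and the room in the latter is the sum of the rooms in the cells contributing to it.

(ii) If $\G$ packs into $\ga$, then clearly $c_\G\leq c_\ga$. Conversely, suppose $c_\G\leq c_\ga$, and let $\HH$ be the family of nontrivial cells of $\ga$.

We first show that $\HH$ packs into $I$. The infinite cells and $U$ pack into $\ga$. Write $\{x:2\leq|A_x|<\an\}=Y_1\cup Y_2$, where $|X\sm Y_i|=\ka$. There is $\pi_i\in\SX$ sending one point of $A_x$ to $x$ for each $x\in Y_i$. For such $x$, the room in $A_x(\ga\pi_i\ga)$ is at least $2(|A_x|-1)\geq|A_x|$. So $\HH$ packs into $I$ by (i).

Only finitely many $G\in\G$ have $c_\G(|G|)$ finite. Each is no larger than some member of $\HH$, so together they pack into $I$ by (i). It remains to deal with the other members of $\G$. Give each finite $H\in\HH$ one \emph{slot} of size $|H|$, and each infinite $H\in\HH$ a total of $|H|$ slots of size $|H|$. Whenever $c_\ga(\si)$ is infinite, it equals the number of slots of size at least $\si$. Being non-increasing, $c_\G$ takes finitely many values, and for each value $\nu$ at most $\nu$ members $G$ have $c_\G(|G|)=\nu$. List these in order type at most $\nu$, taking the infinite values $\nu$ in increasing order. Then each $G$ has fewer than $c_\G(|G|)$ predecessors, so we may recursively give it an unused slot of size at least $|G|$. The total size given to the slots of $H$ is at most $|H|$. Hence these members pack wherever $\HH$ does.

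(iii) A set of size $1$ packs into $I$. If a set of size $n\geq1$ packs into a marked cell of $\ga$, then $c_\ga(n+1)\geq n+1$. If it packs into $U(\ga)$, then $|U(\ga^2)|\geq2n$. In both cases a set of size $n+1$ packs into $I$.
\end{proof}

Let $\ga\in I$ and $\de\in\PX$. We refer to the cells of $\ga$ and the tiles of $\de$ as \emph{pieces}, and regard them as objects of two different kinds, ignoring their positions in $X$. A set of pieces is \emph{balanced} if its cells and its tiles have the same total size. Its \emph{weight} is its number of marked cells. A \emph{tiling} is a balanced set that contains a marked tile and exactly one cell, which is marked. A balanced set is called \emph{finite} if its total size is finite.

\begin{lemma}\label{balance}
Suppose the pieces can be partitioned into $\ka$ tilings and some further balanced sets whose weights pack into $I$. Then $I$ absorbs $\de$.
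\end{lemma}

\begin{proof}
After multiplying $\ga$ on the right by a permutation, we may assume that in each of the balanced sets the cells and the tiles have the same union. For each of the further sets $G$, let $Y_G=\{x:A_x\in G\}$, and let $Y$ be the set of $x$ for which $A_x$ is in one of the $\ka$ tilings. These sets partition $X$.

Let the weights pack into $\al\in I$. Then there are disjoint sets of the sizes $|Y_G|$, each inside a cell of $\al$, that leave at least one point of every marked cell uncovered. Let $\pi\in\SX$ map these sets onto the sets $Y_G$, and the $\ka$ uncovered points onto $Y$. For each marked cell $A$ of $\al$, form a region from all the balanced sets that contain a cell $A_{y\pi}(\ga)$ with $y\in A$. Let the rest of $X$ be one more region. Every marked cell of $\al\pi\ga$ contains the cell of a tiling, and so contains a marked tile. Lemma~\ref{regions}(ii) now gives $\al\pi\ga\de\in\LX$.
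\end{proof}

In the next theorem, condition (i) concerns the large tiles of $\de$. Conditions (ii) and (iii) concern the tiling of infinite and of finite cells, respectively.

\begin{thm}\label{absorb}
Let $I$ be admissible, with $d^*(\ga)<\ka$ for all $\ga\in I$. Then $I$ absorbs $\de\in\PX$ if and only if {\rm(i)} holds together with at least one of {\rm(ii)} and {\rm(iii)}.
\begin{itemize}
\item[\rm(i)] $t_\de\leq c_\ga$ for some $\ga\in I$.
\item[\rm(ii)] There exist $\ga\in I$ and an uncountable cardinal $\theta$ such that $\de$ has $\ka$ marked tiles of size less than $\theta$ and, for each $\si<\theta$, $\ga$ has $\ka$ marked cells of size at least $\si$.
\item[\rm(iii)] There exists $\ga\in I$ such that
\begin{itemize}
\item[\rm(a)] there are $\ka$ pairwise disjoint finite tilings, and
\item[\rm(b)] if no element of $I$ has an infinite cell, then every finite set of pieces is contained in a finite balanced set.
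\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $\ga\de\in\LX$, where $\ga\in I$. A nontrivial tile disjoint from $U$ lies in a single marked cell, and that cell is nontrivial. So these tiles have profile at most $c_\ga$. Let $Y$ be the set of $x$ such that some tile meets both $A_x$ and $U$. By Lemma~\ref{regions}(i), $|Y|\leq d^*(\ga)$. Hence $|Y|\leq|U|$ and $|Y|<\ka$, and there is $\pi\in\SX$ with $Y\sub U\pi$. The tiles meeting $U$ lie in $U\cup\bigcup_{x\in Y}A_x$, so they pack into $U(\ga\pi\ga)$ by \eqref{product}. Lemma~\ref{pack} now gives (i).

By Lemma~\ref{regions}(i), all but fewer than $\ka$ of the marked cells form disjoint tilings with the tiles they contain. If $\ga$ has $\ka$ infinite marked cells, then (ii) holds, with $\theta$ the least cardinal such that fewer than $\ka$ marked cells have size at least $\theta$. Otherwise (iii)(a) holds. If all cells of $\ga$ are finite, then each component of the product graph has finite middle row, as this lies in $U\cup A_x$ for some $x$. Given finitely many pieces, take the components that meet $U$ or one of these pieces. The pieces lying in these components form a finite balanced set, which proves (iii)(b).

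Conversely, assume (i) and one of (ii), (iii). We will apply Lemma~\ref{balance}. If $\de$ has $\ka$ trivial tiles, take $\ga=1$ and balance each tile against the singleton cells that it contains. The trivial tiles give $\ka$ tilings, and the other weights pack into $I$ by (i).

So suppose $\de$ has fewer than $\ka$ trivial tiles. It has $\ka$ marked tiles, so it has $\ka$ nontrivial ones. Thus $I\neq\SX$, and the family of \emph{all} tiles has profile $t_\de$. Call a balanced set \emph{light} if its weight is at most the size of one of its tiles. By (i) and Lemma~\ref{pack}(ii), the weights of any disjoint family of light sets pack into $I$. By Lemma~\ref{pack}(i), we may therefore use light sets freely.

\medskip\noindent{\bf Case 1.} Suppose (ii) holds. Increasing $\theta$ if necessary, we may assume that $\ga$ has fewer than $\ka$ marked cells of size at least $\theta$, where $\theta\leq\ka^+$. Call a piece \emph{small} if its size is less than $\theta$. By Lemma~\ref{refine}, divide the small marked cells into $\ka$ pools, each containing $\ka$ cells of size at least $\si$ for every $\si<\theta$. Divide the small marked tiles into $\ka$ pools of size $\ka$.

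Let $A$ be a small infinite marked cell, with $|A|\geq\cf\theta$ if $\theta$ is singular. We claim that from any pool of cells and any pool of tiles we can choose a balanced set with exactly $|A|$ cells. If $\theta$ is singular, take $|A|$ cells whose sizes are cofinal in $\theta$, and take $\theta$ tiles; both totals are $\theta$. If $\theta$ is regular, start with any $|A|$ cells. Alternately enlarge the set of tiles, and add one cell, so that the total just changed is at least the other one and stays below $\theta$. After countably many steps the totals are equal, and they are less than $\theta$.

Do this for $\ka$ such cells $A$, using different pools for each, and leaving $\ka$ marked cells and $\ka$ pools unused. There is then $\pi\in\SX$ mapping each $A$ onto the set of indices of the cells chosen for it. By \eqref{product}, $\ga\pi\ga$ and $\de$ have $\ka$ disjoint tilings. Replace $\ga$ by $\ga\pi\ga$, and replace $\theta$ by $\theta^+$ if $\theta$ is singular. Now $\theta$ is regular and uncountable, and there are $\ka$ disjoint tilings made of small pieces. By Lemma~\ref{pack}(ii), any family of at most $\ka$ sets of size less than $\theta$ packs into $I$.

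Divide these tilings into three sets of size $\ka$, and keep the first. Using pieces from the second, balance each piece of size $\tau\geq\theta$ against $\tau$ small pieces of the other kind. This produces light sets. The pieces still unused are small, and have total size $\ka$ on each side. Identify the union of these cells with the union of these tiles by any bijection, and join two pieces when they meet. The connected components are balanced, and each has fewer than $\theta$ pieces. So Lemma~\ref{balance} applies.

\medskip\noindent{\bf Case 2.} Suppose (iii) holds. We begin by removing a set $K$ of pieces that contains all those of rarely occurring finite sizes. Here occurrences are counted separately among cells and among tiles.

\smallskip\noindent{\bf Subcase 2.1.} Suppose some element of $I$ has an infinite cell, so that a countable set packs into $I$. If $\ka=\an$, keep infinitely many of the tilings in (a), omitting infinitely many, and put all the other pieces into one balanced set; this finishes the proof. If $\ka>\an$, let $K$ consist of the finite pieces whose size occurs only countably often, together with $\an$ finite cells and $\an$ finite tiles. This is one balanced set of countable weight.

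\smallskip\noindent{\bf Subcase 2.2.} Suppose no element of $I$ has an infinite cell, but some element has cells of unbounded size. Then all tiles are finite by (i), and every countable family of finite sets packs into $I$. By (b), there is a chain $K_1\sub K_2\sub\cdots$ of finite balanced sets whose union $K$ contains every piece whose size occurs only countably often. The successive differences partition $K$ into balanced sets of finite weight. If $\ka=\an$, then $K$ contains all the pieces, and by (a) we can arrange that each $K_{2n}\sm K_{2n-1}$ is a tiling; this finishes the proof.

\smallskip\noindent{\bf Subcase 2.3.} Suppose each element of $I$ has a finite bound on the sizes of its cells. By (i), only finitely many sizes occur among the pieces. By (b), some finite balanced set $K$ contains every piece whose size occurs only finitely often. Its weight packs into $I$ by Lemma~\ref{pack}(iii).

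\smallskip
In the situations that remain, $|K|<\ka$, and $K$ is partitioned into balanced sets whose weights pack into $I$. Outside $K$, each finite size occurs among the cells either infinitely often or not at all, and likewise among the tiles.

There are $\ka$ disjoint finite tilings outside $K$. Sort them by their \emph{pattern}, that is, the list of the sizes of their pieces. There are countably many patterns, and only finitely many if $\ka=\an$. So $\ka$ of the tilings have a pattern that occurs infinitely often. For each such pattern, divide its tilings into three parts of equal cardinality. Keep the tilings in the first parts. Using pieces from the second parts, balance each piece of infinite size $\tau$ against $\tau$ finite pieces of the other kind, producing light sets.

The unused pieces are all finite. Say there are $\mu_a$ cells of size $a$ and $\nu_b$ tiles of size $b$. Because of the third parts, each $\mu_a$ and each $\nu_b$ is zero or infinite, and $\sum_a\mu_a=\sum_b\nu_b=\ka$. Consequently
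\[
\sum_{b\in\N}\min(\mu_a,\nu_b)=\mu_a\qquad\text{and}\qquad\sum_{a\in\N}\min(\mu_a,\nu_b)=\nu_b.
\]
So we can distribute these pieces among the pairs $(a,b)$, giving the pair $(a,b)$ exactly $\min(\mu_a,\nu_b)$ cells of size $a$ and equally many tiles of size $b$. This number is zero or infinite, so the pieces given to $(a,b)$ split into sets consisting of $b$ cells and $a$ tiles. These sets are balanced and light, and Lemma~\ref{balance} applies.
\end{proof}

\begin{cor}
An admissible monoid is deficient if and only if none of its elements has $\ka$ unmarked lower parts or $\ka$ marked cells of size $\ka$.
\end{cor}

\begin{proof}
By Lemma~\ref{large}, we may assume that Theorem~\ref{absorb} applies. If some element has $\ka$ marked cells of size $\ka$, then (i) and (ii) hold for every $\de$ of rank $\ka$, with $\theta=\ka^+$. Otherwise (ii) and (iii) both fail for $\de=\zeta_\ka^*$.
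\end{proof}

For uncountable $X$, condition (iii) can be put in a purely numerical form. For an infinite cardinal $\rho<\ka$, let $\Sigma_\rho(\de)$ be the set of sums $b_0+\cdots+b_m$ of natural numbers, with $m\geq0$ and repetitions allowed, such that $\de$ has more than $\rho$ tiles of each size $b_i$ and more than $\rho$ marked tiles of size $b_0$. This set is closed under addition, and it decreases as $\rho$ increases.

Consider also a family of finite sets in which some size occurs infinitely often. Its \emph{modulus} is the largest $n\in\N$ that divides all but finitely many of the sizes; every other number with this property divides $n$. Its \emph{residue} is the sum, modulo $n$, of the sizes not divisible by $n$.

\begin{lemma}\label{numerical}
Let $\ga\in I$ and $\de\in\PX$.
\begin{itemize}
\item[\rm(i)] Suppose $\ka>\an$. There are $\ka$ disjoint finite tilings if and only if, for each infinite $\rho<\ka$, some element of $\Sigma_\rho(\de)$ is the size of more than $\rho$ marked cells of $\ga$.
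\item[\rm(ii)] Suppose all pieces are finite, some size occurs infinitely often among the cells, and some size occurs infinitely often among the tiles. Let $h$ be the greatest common divisor of the two moduli. Then every finite set of pieces lies in a finite balanced set if and only if the two residues are congruent modulo $h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Among $\ka$ finite tilings, one of the countably many patterns occurs more than $\rho$ times. Conversely, the condition provides a finite tiling that avoids any given set of fewer than $\ka$ pieces, so $\ka$ disjoint ones can be chosen recursively.

(ii) For necessity, consider a finite balanced set containing all pieces whose size is not divisible by $h$. For sufficiency, count the sizes of cells positively and those of tiles negatively. Let $a$ be a cell size and $b$ a tile size, each occurring infinitely often, and put $g=\gcd(a,b)$. The classes modulo $g$ that contain infinitely many of the signed sizes generate a subgroup $h'\mathbb Z/g\mathbb Z$, where $h'\mid g$. Since $h'$ divides all but finitely many sizes, $h'\mid h$.

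Enlarge the given finite set so that it contains all pieces whose size is not divisible by $h$. Its signed total is then divisible by $h$, and hence by $h'$. Adding finitely many more pieces makes the total divisible by $g$. Adding cells of size $a$ and tiles of size $b$ then makes it zero.
\end{proof}

\begin{eg}\label{cantor}
Let $\al\in\LX$ have all cells marked, one of size $5$ and the rest of size $3$, and let $I=\la\SX,\zeta_3,\al\ra$. Let $\de$ have all tiles marked, one of size $t\in\N$ and the rest of size $3^k$. Then $I$ absorbs $\de$ if and only if $t$ modulo $3^k$ has no digit $1$ in base $3$.

Indeed, for $\ga\in I$ all but finitely many cells have a common size $3^r$. Let $e(\ga)=\sum(|A|-3^r)$, summed over the cells. By \eqref{product}, $e(\ga'\ga)=3^re(\ga')+e(\ga)$ for $\ga'\in I$. So the possible values of $e(\ga)$ are the numbers with $r$ ternary digits from $\{0,2\}$. In Theorem~\ref{absorb}, condition (i) holds and (ii) fails. Condition (iii)(a) says that $r\geq k$, and then (iii)(b) says that $e(\ga)\equiv t\pmod{3^k}$. Thus the maximal subsemigroup $\M(I)$ encodes the $3$-adic Cantor set.
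\end{eg}

\section{Generating sets for $\PX$ modulo $\EX$}\label{sect:EX}

No arithmetic survives when all the idempotents are present. For $\mu=1$ or $\an\leq\mu\leq\ka$, put
\[
I_\mu=\{\ga\in\LX:s^*(\ga)<\mu\},\qquad \NN_\mu=\{\de\in\PX:s(\de)\geq\mu\text{ or }s^*(\de)<\mu\}.
\]
The sets $\NN_\mu$ are modelled on semigroups in the list of Gavrilov and Pinsker; see \cite[Theorem~A]{EMP}.

\begin{lemma}\label{Nmu}
If $\ga\in I_\mu$ and $\ga\de\in\LX$, then $s(\de)<\mu$, and $\ga\de\in I_\mu$ if and only if $s^*(\de)<\mu$. Moreover, $I_\mu$ is a deficient monoid, $\D(I_\mu)=\{\de:s(\de)\geq\mu\}$, and $\M(I_\mu)=\NN_\mu$.
\end{lemma}

\begin{proof}
The first assertion is clear if $\mu=1$, so let $\mu$ be infinite. Then $s(\de)<\mu$ means that fewer than $\mu$ points lie in nontrivial tiles, and dually for $s^*$. Let $Z$ be the union of the nontrivial cells of $\ga$. By Lemma~\ref{regions}(i), each tile has at most one point outside $Z$, and a tile disjoint from $Z$ is trivial. So $s(\de)<\mu$. A trivial lower part of $\de$ whose tile avoids $Z$ is also a trivial lower part of $\ga\de$, while a nontrivial lower part of $\de$ lies in a nontrivial lower part of $\ga\de$. This proves the first assertion, and shows that $I_\mu$ is a monoid.

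Suppose $s(\de)<\mu$. Choose one point from each marked tile, and let $\ga\in\LX$ have singleton lower parts, the marked ones being the chosen points. Then $s^*(\ga)=s(\de)$ and $\ga\de\in\LX$. So $\D(I_\mu)$ is as stated, and it contains $\iota^*$.

If $\ve\in\NN_\mu$, $\ga\in I_\mu$ and $\ga\ve\de\in\LX$, then $\ga\ve\in I_\mu$ by \eqref{prefix} and the first assertion, so $I_\mu$ absorbs $\de$. Thus $\NN_\mu\sub\M(I_\mu)$. If $\ve\notin\NN_\mu$, choose $\ga\in I_\mu$ with $\ga\ve\in\LX$. Then $\de=(\ga\ve)^*$ lies in $\D(I_\mu)$ but $\ga\ve\de=1$, so $\ve\notin\M(I_\mu)$.
\end{proof}

We need the following known results. By \cite[Proposition~28]{E}, if $\al\in\LX$ and $\be\in\RX$ satisfy $s^*(\al)=s(\be)=\ka$, then $\PX=\la\EX,\al,\be\ra$. By \cite[Theorems 30 and 33]{EF}, as restated in \cite[Theorem~26]{E}, every idempotent $\ve$ has $s(\ve)=s^*(\ve)$. Those theorems also show that a non-unit $\phi$, having $\{x,x'\}$ as a block for all $x$ outside a set $Z$, is a product of idempotents if $Z$ is finite or if $s(\phi)=s^*(\phi)=|Z|\geq\an$.

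\begin{thm}\label{idem}
Let $X$ be any infinite set, and let $V\sub\PX$. Then $\PX=\la\EX\cup V\ra$ if and only if $V$ is contained in none of the sets $\NN_\mu$ and $\NN_\mu^*$, where $\mu=1$ or $\an\leq\mu\leq\ka$. These sets are distinct, and are precisely the maximal subsemigroups of $\PX$ that contain $\EX$.
\end{thm}

\begin{proof}
The sets contain $\EX$, and they are distinct maximal subsemigroups by Lemma~\ref{Nmu} and Theorem~\ref{main}. Let $T$ be any proper subsemigroup containing $\EX$. By duality and the first result quoted above, we may assume that $s^*(\ga)<\ka$ for all $\ga\in T\cap\LX$. Let $\mu$ be the least cardinal exceeding all these values. Since $s^*(\ga^2)=2s^*(\ga)$, either $\mu=1$ or $\mu$ is infinite. We show that $T\sub\NN_\mu$.

Suppose $\de\in T$ has $s(\de)<\mu\leq s^*(\de)$. Choose $\ga\in T\cap\LX$ with $\nu=s^*(\ga)\geq s(\de)$. Let $A$ and $C$ be sets of representatives for the marked cells of $\ga$ and the marked tiles of $\de$, so that $|X\sm C|\leq|X\sm A|=\nu<\ka$. Let $Z$ be $X\sm(A\cap C)$, enlarged by $\nu$ points of $A\cap C$ if $\nu$ is infinite. There is an injection $f:A\to C$ that fixes the points outside $Z$ and has $|X\sm Af|=\nu$. Let $\phi$ be the partition with transversals $\{a,(af)'\}$ for $a\in A$, and all other blocks singletons. Either $\phi=1$, or $\phi$ is a product of idempotents by the result quoted above. So $\phi\in T$.

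Now $\ga\phi\in I_\mu$ has singleton lower parts, and its marked cells lie in distinct marked tiles of $\de$. Hence $\ga\phi\de\in T\cap\LX$. But $s^*(\ga\phi\de)\geq\mu$ by Lemma~\ref{Nmu}, contrary to the choice of $\mu$.
\end{proof}

\section{The number of maximal subsemigroups}\label{sect:count}

Suppose for the moment that $\ka>\an$, and let $\de$ have rank $\ka$. Let $\ell(\de)$ be the least cardinal such that $\de$ has $\ka$ marked tiles of size less than $\ell(\de)$. The \emph{type} of $\de$ records the modulus and residue of its tiles, if they are all finite, together with the following data.
\begin{itemize}
\item If $\cf\ka>\an$, then $\Sigma_\rho(\de)$ is eventually constant as $\rho$ increases, and the type records its final value.
\item If $\cf\ka=\an$, fix infinite cardinals $\rho_1<\rho_2<\cdots$ with supremum $\ka$. The type records the sequence of sets $\Sigma_{\rho_j}(\de)$.
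\end{itemize}
Subsemigroups of $(\N,+)$ are finitely generated. So there are countably many types in the first case, and at most $2^{\an}$ in the second.

\begin{prop}\label{normal}
Let $\ka>\an$, and let $I$ be deficient. There exist finitely many non-increasing functions $c_1,\ldots,c_m$ from the nonzero cardinals at most $\ka$ to the cardinals at most $\ka$, a cardinal $\lambda\leq\ka^{++}$, and a set $W$ of types, such that a partition $\de$ of rank $\ka$ belongs to $\D(I)$ if and only if
\begin{itemize}
\item[\rm(i)] $t_\de\geq c_i$ for some $i$, or
\item[\rm(ii)] $\ell(\de)\geq\lambda$ and the type of $\de$ is not in $W$.
\end{itemize}
\end{prop}

\begin{proof}
A non-increasing function of this kind takes finitely many values. It is therefore the pointwise maximum of finitely many step functions, each equal to some $\nu$ below some cardinal $\si$, and zero from $\si$ on. A step function depends monotonically on the pair $(\nu,\si)$, and pairs of cardinals are well-quasi-ordered coordinatewise. By Higman's lemma \cite{Hig}, which says that the finite sequences over a well-quasi-order are well-quasi-ordered, so are the non-increasing functions. Hence the functions that lie below no $c_\ga$ with $\ga\in I$ are those lying above one of finitely many functions $c_1,\ldots,c_m$. This accounts for condition (i) of Theorem~\ref{absorb}.

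Condition (ii) of that theorem depends only on $\ell(\de)$, and it persists when $\ell(\de)$ decreases. So it has the form $\ell(\de)<\lambda$. Finally, if the condition in Lemma~\ref{numerical}(i) holds for one $\rho$, then it holds for all smaller ones. That lemma therefore shows that, for $\de$ satisfying condition (i) of Theorem~\ref{absorb}, condition (iii) depends only on the type of $\de$.
\end{proof}

For a set $Q$ of primes, let $J_Q$ be generated by $\SX$ and the elements $\zeta_p$ with $p\in Q$. It consists of the elements of $\LX$ whose cells are all marked and have a common size that is a (possibly empty) product of primes from $Q$. By Lemma~\ref{regions}(i), if $p\notin Q$ then $J_Q$ absorbs no partition whose tiles all have size $p$.

\begin{thm}\label{count}
Let $|X|=\aleph_\xi$. The number of maximal subsemigroups of $\PX$ that contain $\SX$ is
\[
2^{2^{\an}}+|\xi|\quad\text{if }\cf\aleph_\xi=\an,\qquad\text{and}\qquad 2^{\an}+|\xi|\quad\text{otherwise.}
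\]
\end{thm}

\begin{proof}
By Theorem~\ref{main}, it suffices to count the ideals $\D(I)$. If $\ka=\an$, the upper bound follows from $|\PX|=2^{\an}$. If $\ka>\an$, it follows from Proposition~\ref{normal}: the functions $c_i$ and the cardinal $\lambda$ are specified by finitely many cardinals, giving at most $|\xi|+\an$ choices, and there are at most $2^{2^{\an}}$ or $2^{\an}$ sets of types, respectively.

Lemma~\ref{Nmu} provides at least $|\xi|$ different ideals. Since $J_Q$ absorbs $\zeta_p^*$ precisely when $p\in Q$, there are also at least $2^{\an}$.

Now suppose $\cf\ka=\an$, and write $\ka=\sum_{j\in\N}\ka_j$ with $1\leq\ka_j<\ka$. For a set $Q$ of primes, use the Chinese Remainder Theorem to choose $a_j\in\N$ such that, for every prime $p\leq j$,
\[
a_j\equiv0\pmod p\quad\text{if }p\in Q,\qquad a_j\equiv1\pmod p\quad\text{if }p\notin Q.
\]
Let $\ga_Q\in\LX$ have all cells marked, consisting of $\ka_j$ cells of size $a_j$ for each $j$. For each prime $p$, all but fewer than $\ka$ of these cells have size congruent modulo $p$ to $0$ if $p\in Q$, and to $1$ if $p\notin Q$.

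Let $\mathcal J$ be a maximal ideal in the Boolean algebra of sets of primes, and let $I$ be generated by $\SX$ and the $\ga_Q$ with $Q\in\mathcal J$. We claim that $I$ absorbs $\ga_Q^*$ if and only if $Q\in\mathcal J$. One direction is clear, so let $Q\notin\mathcal J$. Any $\ga\in I$ is a product of permutations and elements $\ga_{Q_1},\ldots,\ga_{Q_r}$ with $Q_i\in\mathcal J$, and there is a prime $p\in Q\sm(Q_1\cup\cdots\cup Q_r)$. By \eqref{product}, the cells of $\ga$ are finite and marked, and all but fewer than $\ka$ have size congruent to $1$ modulo $p$. If $\ga\ga_Q^*\in\LX$, then every cell is a union of tiles of $\ga_Q^*$, so all but fewer than $\ka$ have size divisible by $p$. This contradiction proves the claim.

Different maximal ideals thus give different ideals $\D(I)$. By Posp\'\i\v sil's theorem \cite[Theorem~7.6]{Jech}, there are $2^{2^{\an}}$ maximal ideals.
\end{proof}

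A generating set modulo $\SX$ is \emph{irredundant} if none of its proper subsets is one. For $\TX$ with $X$ countable, the theorem of Gavrilov shows that such a set has at most five elements. There is no finite bound for $\PX$.

\begin{cor}
For every infinite set $X$ and every integer $m\geq2$, there is an irredundant generating set of size $m$ for $\PX$ modulo $\SX$.
\end{cor}

\begin{proof}
Let $\al\in\LX$ have all lower parts of size $\ka$, with $d^*(\al)=\ka$. Then $\PX=\la\SX,\al,\al^*\ra$ by Theorem~\ref{east}, and neither element can be omitted, since $\al\in\NN_1^*$ and $\al^*\in\NN_1$. For $m=k+2>2$, take distinct primes $p_1,\ldots,p_k$ and put
\[
\de_0=\zeta_{p_1},\qquad \de_j=\zeta_{p_j}^*\zeta_{p_{j+1}}\quad(1\leq j<k),\qquad \de_k=\zeta_{p_k}^*\al.
\]
As $\de_0\cdots\de_k=\al$, the set $V=\{\de_0,\ldots,\de_k,\al^*\}$ generates $\PX$ modulo $\SX$. No $\de_j$ is in $\RX$, so $V\sm\{\al^*\}\sub\NN_1^*$.

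Now fix $0\leq i\leq k$, and let $I=J_{\{p_1,\ldots,p_i\}}$. Then $\D(I)$ contains $\al^*$ and each $\de_j$ with $j>i$. If $i>0$, then $\de_0\in I$. Suppose $1\leq j<i$, and let $\ga\in I$ have cells of size $n$. If $\ga\de_j\in\LX$, then its cells are all marked and of size $np_{j+1}/p_j$, so $\ga\de_j\in I$. It follows from \eqref{prefix} that $\de_j\in\M(I)$. Hence $V\sm\{\de_i\}$ lies in the proper subsemigroup $\M(I)$.
\end{proof}

\section{Sierpi\'nski rank}\label{sect:SR}

The \emph{Sierpi\'nski rank} of a semigroup is the least $n$ such that each of its countable subsets lies in an $n$-generated subsemigroup. It was shown to be at most $4$ for $\PX$ in \cite[Theorem~37]{E}. Hyde and P\'eresse \cite{HyP} obtained the value $2$ for infinite symmetric inverse monoids, and East \cite{E2} adapted their argument to infinite partial Brauer monoids. The short proof below uses their idea of storing permutations in an involution.

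\begin{thm}\label{SR}
If $X$ is any infinite set, then $\PX$ has Sierpi\'nski rank $2$. Consequently, the relative rank of $\PX$ modulo any subset is either uncountable or at most $2$.
\end{thm}

\begin{proof}
Fix injections $e,f:X\to X$ whose images partition $X$. Let $\al\in\LX$ have transversals $\{x,(xe)'\}$, and let its unmarked lower parts divide $Xf$ into $\ka$ sets of size $\ka$. By Theorem~\ref{east}, $\PX=\la\SX,\al,\al^*\ra$. So any countable subset of $\PX$ lies in $\la\al,\al^*,\pi_1,\pi_2,\ldots\ra$ for some permutations $\pi_n$.

For $m\in\N$, put $u_m=fe^mfe$. The sets $Xu_m$ are pairwise disjoint subsets of $Xfe$, and $X$ is the disjoint union of $Xe^2$, $Xf$ and $Xfe$. So there is an involution $\si\in\SX$ that makes the interchanges
\[
xe^2\leftrightarrow xf\qquad\text{and}\qquad xu_{2n}\leftrightarrow x\pi_nu_{2n+1}\qquad(x\in X,\ n\in\N),
\]
and fixes all other points. As partial bijections, $f=e^2\si$, $f^{-1}=\si e^{-2}$ and $\pi_n=u_{2n}\si u_{2n+1}^{-1}$. Thus $\pi_n$ is a word in $e$, $e^{-1}$ and $\si$. Replace $e$ by $\al$ and $e^{-1}$ by $\al^*$ in this word, and stack the diagrams. Each $x$ is joined to $(x\pi_n)'$ by a path of two-element blocks, one from each factor, and this path is an entire component. The product is therefore still $\pi_n$, so $\pi_n\in\la\al,\al^*,\si\ra$.

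Finally, put $\be=\al^*\si$. Then $\al\be=\si$ and $\be\si=\al^*$, so the given countable set lies in $\la\al,\be\ra$. One generator cannot suffice, since $\PX$ is not commutative. For the last assertion, any countable generating set modulo a given subset can be replaced by two elements.
\end{proof}

\end{document}
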